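# Optimal small-jump criteria for densities of exponential functionals of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi,\eta$ be independent Lévy processes. Behme, Lindner, Reker and Rivero showed that the killed or unkilled exponential functional $\int e^{-\xi_{s-}}d\eta_s$ has a density under Kallenberg's logarithmic condition on the small jumps of $\eta$. We replace the logarithm by an iterated logarithm, and allow the small jumps to come from either process. Without killing, and with an exponential moment for $\xi$, a much weaker averaged condition suffices. Both criteria are optimal. We also answer an open question of the same authors: the functional can be singular when both Lévy measures are infinite, even if all jumps are bounded.

## 1. Introduction

Let $\xi$ and $\eta$ be independent real Lévy processes, with $\eta$ not the zero process. Write $\sigma_L^2$ and $\nu_L$ for the Gaussian variance and Lévy measure of a Lévy process $L$. Put
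$$Y_t=\int_0^t e^{-\xi_{s-}}\,d\eta_s,\qquad V_q=Y_\tau\quad(q>0),\qquad V_0=\lim_{t\to\infty}Y_t,$$
where $\tau$ is an independent exponential time of rate $q$. We say that $V_0$ *exists* if the limit exists and is finite a.s. In that case $\xi_t\to\infty$ a.s. [EM]. For $r>0$ define
$$K_L(r)=r^{-2}\Big(\sigma_L^2+\int_{|x|\le r}x^2\,\nu_L(dx)\Big),\qquad K=K_\xi+K_\eta .$$
Since $r^2K(r)$ is nondecreasing,
$$K(r)/4\le K(s)\le 4K(2r)\qquad(r\le s\le 2r).\tag{1}$$

### Previous results

The most general criteria known to me are those of Behme, Lindner, Reker and Rivero [BLRR, Theorems 5.1, 5.8, 6.6], which extend [BLM], [KPS] and [PRS]. They show that $Y_t$ and $V_q$ are absolutely continuous under Kallenberg's condition [Ka]
$$K_\eta(r)/\log(1/r)\to\infty\qquad(r\downarrow0),\tag{2}$$
and that a positive lower limit suffices for $V_0$. More generally, they allow the Hartman–Wintner condition, which asks for the same logarithmic growth of $-\log|\mathbb Ee^{iz\eta_1}|$ as $|z|\to\infty$. Their other criteria require an absolutely continuous part in a Lévy measure, a nonzero drift, an absolutely continuous potential measure, or spectral negativity of $\xi$. For $\xi=0$ and symmetric $\eta$, Alishahi and Salavati [AS] obtained the sufficient condition
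$$\int_0^1\frac{dr}{rK_\eta(r)}<\infty .\tag{3}$$

In the other direction, Lindner and Sato [LS] found singular laws of $V_0$ with both Lévy measures finite. In [BLRR, Section 5.2] it is stated as open whether $V_0$ is always absolutely continuous when both Lévy measures, or one of them, are infinite.

### New results

**Theorem 1.** *Suppose that*
$$\int_0^1 e^{-aK(r)}\,\frac{dr}{r}<\infty\quad\text{for every }a>0.\tag{T}$$
*This holds in particular if $K(r)/\log\log(1/r)\to\infty$.*

1. *If $\eta$ is not compound Poisson, then $Y_t$ and $V_q$ are absolutely continuous for all $t,q>0$.*
2. *If $\eta$ is compound Poisson, their laws are absolutely continuous apart from the atom at $0$.*
3. *$V_0$ is absolutely continuous whenever it exists.*

No moments are assumed. Each of (2) and (3) implies (T), the latter because $e^{-aK}\le 1/(aK)$. So the theorem also improves these two criteria for Lévy processes themselves, which is the case $\xi=0$.

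**Theorem 2.** *Suppose that $V_0$ exists and that $\mathbb Ee^{\theta\xi_1}<\infty$ for some $\theta>0$. Put $J(r)=\int_r^1\min(1,K(s))\,ds/s$. If*
$$J(r)/\log\log(1/r)\to\infty\qquad(r\downarrow0),\tag{J}$$
*then $V_0$ is absolutely continuous.*

For example, (T) holds if either Lévy measure dominates $\sum_n(\log n)^2\delta_{2^{-n}}$. Condition (J) holds if either one dominates $c\sum_n\delta_{x_n}$, where $c>0$, $0<x_{n+1}\le x_n/2$ and $\log\log(1/x_n)=o(n)$. This allows jumps as sparse as $x_n=\exp(-e^{\sqrt n})$. None of the criteria of [BLRR] applies when, say, both processes are driftless subordinators with Lévy measure $\sum_n(\log n)^2\delta_{2^{-n}}$ or $\sum_n\delta_{2^{-n}}$.

Call a nonzero Lévy process *dyadic* if it is symmetric, has no Gaussian part, and has all its jumps in $\{\pm2^{-i}:i\ge0\}$. For such integrators both criteria are also necessary.

**Theorem 3.** *Let $\eta$ be dyadic.*

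1. *Let $\xi$ be zero or compound Poisson, and let $q>0$. Then $V_q$ is absolutely continuous if and only if $K_\eta$ satisfies (T).*
2. *If $K_\eta$ fails (J), there is a compound Poisson subordinator $\xi$ with an exponential moment for which $V_0$ is singular.*

Consequently **no weaker lower bound on $K$ can replace (T) or (J)**. To see this, take any pair whose $K$ fails one of these conditions. There is then no Gaussian part. Push $(\nu_\xi+\nu_\eta)|_{[-1,1]}$ forward by $x\mapsto2^{\lfloor\log_2|x|\rfloor}$, multiply by $2$, add $\delta_1$, and then add the reflection of the result. This is the Lévy measure of a dyadic process $\tilde\eta$ with
$$K(r)\le K_{\tilde\eta}(r)\le16K(2r)\qquad(r<1).$$
Thus $K_{\tilde\eta}$ dominates $K$ and fails the same condition, and Theorem 3 applies.

Finally, the open question has a negative answer.

**Theorem 4.** *There are a driftless subordinator $\xi$ and an independent symmetric finite-variation Lévy process $\eta$, both with bounded jumps and infinite Lévy measure, such that $V_q$ is continuous singular for every $q\ge0$. Also, $V_0$ can be continuous singular when either prescribed Lévy measure is infinite and the other is finite.*

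These results do not characterise absolute continuity for all pairs. The criteria of [BLRR] that use information other than the size of $K$ remain complementary to them.

### Methods and credit

We measure smoothness in $L^1$, one scale at a time. This follows Kittle's notion of *detail* [Ki] and the variance summation method of Kittle and Kogler [KK]. Conditioning on contraction ratios to obtain a convolution is a device from the theory of self-similar measures; see [SSS].

The singularity proofs use resonant frequencies as in Erdős [Er]. Theorem 4 also uses entropy as in Garsia [Ga]. Its proof was suggested by the role of $p$-adic drifts in [Br] and by the tube argument for directed polymers in [La]. No result of these papers is needed below.

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Smoothness at one scale

Fix a real Schwartz function $\zeta$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\zeta_\rho(x)=\rho^{-1}\zeta(x/\rho)$ and $\omega_\rho=\zeta_\rho-\zeta_{2\rho}$. For a real random variable $W$ and a random weight $\Phi\in[0,1]$, let
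$$D_\rho(W;\Phi)=\int_{\mathbb R}\big|\mathbb E[\Phi\,\omega_\rho(y-W)]\big|\,dy,\qquad D_\rho(W)=D_\rho(W;1).$$
This quantity is unchanged when a constant is added to $W$. Since $\|\omega_\rho\|_1\le C$ and $\|\omega_\rho'\|_1\le C/\rho$,
$$|D_\rho(W;\Phi)-D_\rho(W';\Phi')|\le C\,\mathbb E|\Phi-\Phi'|+C\rho^{-1}\mathbb E|W-W'|.\tag{4}$$
If $\Phi$ is measurable with respect to a $\sigma$-field $\mathcal G$, the triangle inequality gives
$$D_\rho(W;\Phi)\le\mathbb E\big[\Phi\,D_\rho(W\mid\mathcal G)\big],\tag{5}$$
where $D_\rho(W\mid\mathcal G)$ is computed from the conditional law.

**Lemma 5.** *If $\sum_{n\ge1}D_{A2^{-n}}(W;\Phi)<\infty$ for some $A>0$, then the measure $\mu=\mathbb E[\Phi;W\in\cdot\,]$ is absolutely continuous.*

*Proof.* By telescoping, $\mu*\zeta_{A2^{-n}}$ is Cauchy in $L^1$. It converges to $\mu$ as a distribution. ∎

**Lemma 6.** *Let $Z$ be one of the following:*

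- *an infinitely divisible variable with Lévy measure concentrated on $[-\rho,\rho]$;*
- *a finite sum $\sum\epsilon_jd_j$, with independent fair signs $\epsilon_j$ and constants $|d_j|\le\rho$.*

*Then, with $C$ depending only on $\zeta$,*
$$D_\rho(Z)\le C\exp\Big(-\frac{\operatorname{Var}Z}{100\rho^2}\Big).$$

*Proof.* We may assume $\rho=1$ and $\mathbb EZ=0$. Put $v=\operatorname{Var}Z$. For $|y|\le1$ we have $1-\cos y\ge y^2/3$. In both cases it follows that $|\mathbb Ee^{izZ}|\le e^{-vz^2/3}$ for $|z|\le1$.

Let $f(y)=\mathbb E\,\omega_1(y-Z)$. As $\hat\omega_1$ is supported in $\{\frac14\le|z|\le1\}$, we have $\|\hat f\|_2\le Ce^{-v/48}$ and $\|\hat f'\|_2\le C(1+v)^{1/2}$. Splitting the integral at $|y|=R$, applying Cauchy–Schwarz and optimising in $R$ gives $\|f\|_1^2\le C\|f\|_2\|yf\|_2$. By Plancherel,
$$\|f\|_1\le C(1+v)^{1/4}e^{-v/96}\le Ce^{-v/100}.\qquad∎$$

## 3. Proof of Theorem 1

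### Splitting off small jumps

Let $r>0$ and $0\le k\le K(r)/2$. One of the processes $L\in\{\xi,\eta\}$ has $K_L(r)\ge k$. Choose $\vartheta\in[0,1]$ with $\vartheta K_L(r)=k$. Let $M$ be the centred Lévy process with Gaussian variance $\vartheta\sigma_L^2$ and Lévy measure $\vartheta\nu_L|_{[-r,r]}$. Its jumps are bounded by $r$, and $\mathbb EM_1^2=kr^2$.

We can realise $L=L'+M$, where $L'$, $M$ and the other member of the pair are independent Lévy processes. Let $(\xi',\eta')$ be the pair with $L$ replaced by $L'$, and let $Y'=\int e^{-\xi'_-}d\eta'$. We call this the *$(r,k)$-splitting*.

**Lemma 7.** *Suppose $\xi,\eta$ have bounded jumps, and fix $t>0$ and $x\in\mathbb R$. Consider a splitting in which the jumps of $M$ are bounded by $\delta\le1$ and $\mathbb EM_1^2=\kappa\delta^2$ with $\kappa\le1$. Then*
$$\mathbb E\sup_{u\le t}\big(|\xi_u-\xi'_u|^p+|Y_u-Y'_u|^p\big)\le C\kappa\delta^p\qquad(p=2,4).\tag{6}$$
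*Moreover, with $W=Y_t+xe^{-\xi_t}$ and $W'=Y'_t+xe^{-\xi'_t}$,*
$$W=W'+\int_0^tf_u\,dM_u+R,\qquad \mathbb ER^2\le C\kappa\delta^4.\tag{7}$$
*Here $f_u=e^{-\xi'_{u-}}$ if $L=\eta$, and $f_u=Y'_{u-}-W'$ if $L=\xi$. The integral is taken conditionally on $(\xi',\eta')$, so that its integrand is deterministic. The constant $C$ does not depend on the splitting.*

*Proof.* We use Kunita's inequality [Ap, Theorem 4.4.23], together with the Burkholder inequality for the Gaussian part, in the following form. If $Z$ is a Lévy process with bounded jumps, $H$ is predictable and $p\ge2$, then
$$\mathbb E\sup_{u\le t}\Big|\int_0^uH\,dZ\Big|^p\le C_{p,t}\Big(|\mathbb EZ_1|^p+(\operatorname{Var}Z_1)^{p/2}+\int|y|^p\nu_Z(dy)\Big)\int_0^t\mathbb E|H_u|^p\,du.\tag{8}$$
For $Z=M$ the bracket is at most $2\kappa\delta^p$. By Jensen's inequality, $\mathbb Ee^{-p\xi'_u}\le\mathbb Ee^{-p\xi_u}\le C$ for $u\le t$ and $p=2,4$.

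If $L=\eta$, then $Y-Y'=\int e^{-\xi'_-}dM$. So (6) follows from (8), and (7) holds with $R=0$.

Let $L=\xi$. The Lévy–Khintchine formula gives $\mathbb E\cosh(5M_u/\delta)-1\le C\kappa$ for $u\le t$. Hence
$$\mathbb E\big[|M_u|^pe^{4|M_u|}\big]\le C\kappa\delta^p\qquad(p=2,4).\tag{9}$$
We have $\xi-\xi'=M$ and $Y-Y'=\int e^{-\xi'_-}(e^{-M_-}-1)\,d\eta$. Thus (6) follows from (8), (9) and independence. Put
$$R=\int_0^te^{-\xi'_{u-}}(e^{-M_{u-}}-1+M_{u-})\,d\eta_u+xe^{-\xi'_t}(e^{-M_t}-1+M_t).$$
The same estimates give $\mathbb ER^2\le C\kappa\delta^4$, and
$$W-W'-R=-\int_0^tM_{u-}\,dY'_u-xe^{-\xi'_t}M_t .$$
As $M$ and $\eta$ are independent, $[M,Y']=0$. Integration by parts turns the right side into $\int_0^tY'_{u-}dM_u-W'M_t$, which proves (7). ∎

### The density

Let $\Omega_t$ be the event that $\eta$ is not identically zero on $[0,t)$. We claim that, under (T),
$$\mathbb P\big(Y_t+xe^{-\xi_t}\in E,\ \Omega_t\big)=0\tag{10}$$
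for every $t>0$, $x\in\mathbb R$ and Lebesgue null set $E$.

Deleting the jumps of modulus greater than $m\ge1$ does not change $K$ on $(0,1]$. With probability tending to $1$ as $m\to\infty$, it does not change the paths on $[0,t]$. So we may assume that the jumps are bounded.

For $b\ge1$, let $G_b$ be the set of pairs $(g,y)$ of càdlàg paths on $[0,t]$ with
$$\|g\|_\infty\le b,\qquad\|y\|_\infty\le b,\qquad\inf_{a\in\mathbb R}\|y-a\|_{L^2[0,t]}\ge1/b .$$
Take a product of Lipschitz cutoffs of these three seminorms. This gives a function $F$ with values in $[0,1]$ that is Lipschitz for the supremum norm, equals $1$ on $G_b$, and vanishes outside $G_{2b}$. Put $\Phi=F(\xi,Y)$.

For $n\ge1$ use the $(2^{-n},k_n)$-splitting with $k_n=\min(n,K(2^{-n})/2)$. Lemma 7 applies with $\delta=\sqrt n\,2^{-n}$ and $\kappa=k_n/n$. Put $\Phi'=F(\xi',Y')$. Then
$$\mathbb E|\Phi-\Phi'|\le C\sqrt n\,2^{-n},\qquad\mathbb E|R|\le Cn4^{-n}.$$
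There is $A=A(b,t,x)\ge1$ such that on $\{\Phi'>0\}$, for either form of $f$,
$$\|f\|_\infty\le A,\qquad\int_0^tf_u^2\,du\ge1/A .$$
Set $\rho=A2^{-n}$. On this event, given $(\xi',\eta')$, the variable $\int_0^t f\,dM$ is infinitely divisible. Its Lévy measure is concentrated on $[-\rho,\rho]$ and its variance is at least $k_n\rho^2/A^3$. By (4), (5) and Lemma 6,
$$D_{A2^{-n}}(W;\Phi)\le Cn2^{-n}+C\exp\big(-k_n/(100A^3)\big).$$
By (1), condition (T) is equivalent to $\sum_ne^{-aK(2^{-n})}<\infty$ for all $a>0$. The bound is therefore summable, and Lemma 5 gives $\mathbb P(W\in E,(\xi,Y)\in G_b)=0$.

Since $\eta=\int e^{\xi_-}dY$, on $\Omega_t$ the path $Y$ is not identically zero on $[0,t)$. It is right-continuous and starts at $0$, so it is not a.e. constant. Hence $(\xi,Y)\in G_b$ for some integer $b$. This proves (10).

If $\eta$ is not compound Poisson, then $\mathbb P(\Omega_t)=1$. In any case $Y_t=0$ a.s. off $\Omega_t$. Taking $x=0$ and conditioning on $\tau$ proves parts 1 and 2.

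If $V_0$ exists, then $V_0=Y_t+e^{-\xi_t}V'$ with $V'$ independent of the paths up to time $t$. By (10), $\mathbb P(V_0\in E)\le\mathbb P(\Omega_t^c)$, which tends to $0$ as $t\to\infty$. ∎

## 4. Proof of Theorem 2

Small jumps of $\xi$ affect the whole future of the integral. The next lemma avoids this difficulty by producing randomness in $Y_1$ while leaving $\xi_1$ unchanged.

**Lemma 8.** *There are $A,c,\delta_0>0$ with the following property. For each $\delta\le\delta_0$ there is a triple $(X,B,B^*)$ such that both $(X,B)$ and $(X,B^*)$ have the law of $(\xi_1,Y_1)$, and*
$$\mathbb E\big[(B-B^*)^2;\ |B-B^*|\le A\delta\big]\ge c\,\delta^2\min(1,K(\delta)).$$

*Proof.* Choose $m\ge1$ so that $\eta$ remains nonzero when its jumps of modulus greater than $m$ are deleted. With a fixed positive probability, neither process has such a jump in $[0,1]$. On the complementary event put $B^*=B$. This reduces the lemma to the case of bounded jumps.

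Use the $(\delta,\kappa)$-splitting with $\kappa=\frac12\min(1,K(\delta))$. Define a process $M^*$ on $[0,1]$, with the law of $M$ and independent of $(\xi',\eta')$, as follows.

- If $L=\eta$, take an independent copy of $M$.
- If $L=\xi$, interchange the increment paths of $M$ on $[0,\frac12]$ and $[\frac12,1]$. Then $M_1^*=M_1$.

Let $X=\xi_1$ and $B=Y_1$, and let $B^*$ be the value of $Y_1$ computed with $M^*$ in place of $M$. Both pairs have the required law.

Apply (7) with $t=1$ and $x=0$. This gives $B-B^*=Z+R-R^*$, where $Z=\int_0^1f\,dM-\int_0^1f\,dM^*$. If $L=\eta$, then
$$\mathbb EZ^2=2\kappa\delta^2\int_0^1\mathbb Ee^{-2\xi_u}\,du .$$
If $L=\xi$, then
$$\mathbb EZ^2=2\kappa\delta^2\int_0^{1/2}\mathbb E(Y'_{u+1/2}-Y'_u)^2\,du .$$
By (6), the last integral differs by $O(\delta)$ from $\mathbb EY_{1/2}^2\int_0^{1/2}\mathbb Ee^{-2\xi_u}du$. This number is positive. Indeed, $\mathbb EY_{1/2}\neq0$ if $\mathbb E\eta_1\ne0$, and otherwise the Itô isometry applies.

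In both cases, since $\mathbb E(R-R^*)^2\le C\kappa\delta^4$, we obtain $\mathbb E(B-B^*)^2\ge c\kappa\delta^2$ for small $\delta$. By (6), also $\mathbb E(B-B^*)^4\le C\kappa\delta^4$. So the event $|B-B^*|>A\delta$ contributes at most $C\kappa\delta^2/A^2$ to the second moment. Choose $A$ large. ∎

Next we show that a random walk is unlikely to miss most of a given set of levels.

**Lemma 9.** *Let $(S_j)_{j\ge0}$ be a random walk from $0$ with $\mathbb ES_1>0$ and $\mathbb Ee^{\theta S_1}<\infty$ for some $\theta>0$. Let $\gamma:\mathbb Z\to[0,1]$ vanish outside $\{1,\dots,m\}$ and satisfy $\gamma(l)\le4\gamma(l+1)$ for $l<m$. For every $a>0$ there are $c,C$, independent of $\gamma$ and $m$, such that*
$$\mathbb E\exp\Big(-a\sum_j\gamma(\lfloor S_j\rfloor)\Big)\le C\exp\Big(-c\sum_l\gamma(l)\Big).$$

*Proof.* The time $T=\inf\{j:S_j\ge1\}$ has finite mean. Summing over its possible values gives $\mathbb Ee^{\theta S_T}\le e^\theta\,\mathbb ET\,\mathbb Ee^{\theta S_1}<\infty$. Restarting at $T$ and repeating gives i.i.d. increments $H_k\ge1$ distributed as $H=S_T$. The integers $l_k=\lfloor H_1+\dots+H_k\rfloor$, with $l_0=0$, are strictly increasing and occur among the $\lfloor S_j\rfloor$.

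Redefine $\gamma(l)=4^{m-l}\gamma(m)$ for $l>m$. Now $\gamma(l)\le4\gamma(l+1)$ for all $l$, and $\sum_k\gamma(l_k)$ has grown by at most $1/3$. So it suffices to bound $\mathbb E\exp(-a\sum_k\gamma(l_k))$ by $Ce^{-c\Gamma}$, where
$$\Gamma=\sum_{l\ge1}\gamma(l)=\sum_{k\ge1}\Delta_k,\qquad\Delta_k=\sum_{l_{k-1}<l\le l_k}\gamma(l).$$
Note that $\Delta_k\le l_k-l_{k-1}\le H_k+1$.

Let $\lambda=\theta/2$. For an integer $h\ge1$ put $w_d=\mathbb E[e^{\lambda(H+1)};H>h,\ H+1\ge d]$. Fix $h$ so large that $\sum_{d\ge1}w_d\le1/4$. From $e^y\le1+ye^y$ we get
$$\mathbb E\big[\exp(\lambda\Delta_k\mathbf 1_{\{H_k>h\}})\mid H_1,\dots,H_{k-1}\big]\le\exp\Big(\lambda\sum_{d\ge1}w_d\,\gamma(l_{k-1}+d)\Big).$$
Since the $l_k$ are distinct, the exponents on the right sum over $k$ to at most $\lambda\Gamma/4$. The associated exponential supermartingale gives
$$\mathbb E\exp\Big(\lambda\sum_k\Delta_k\mathbf 1_{\{H_k>h\}}\Big)\le e^{\lambda\Gamma/4}.$$
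By Markov's inequality, outside an event of probability at most $e^{-\lambda\Gamma/4}$ we have
$$\Gamma/2\le\sum_k\Delta_k\mathbf 1_{\{H_k\le h\}}\le4^{h+1}\sum_k\gamma(l_k).$$
The lemma follows. ∎

*Proof of Theorem 2.* Since $\xi_t\to\infty$ and $\mathbb E\xi_1^+<\infty$, we have $0<\mathbb E\xi_1<\infty$. Take $A,\delta_0$ from Lemma 8, and an integer $i_0\ge1$ with $2^{-i_0}\le\delta_0$. Fix $n>i_0$ and put $\rho=A2^{-n}$. Let $\gamma(l)=\min(1,K(2^{l-n}))$ for $1\le l\le n-i_0$, and $\gamma(l)=0$ otherwise. By (1), $\gamma$ satisfies the hypothesis of Lemma 9, and
$$\sum_l\gamma(l)\ge cJ(2^{-n})-C.\tag{11}$$

Construct triples $(X_j,B_j,B_j^*)$, $j\ge0$, recursively. Let $\mathcal F_j$ be generated by the triples with index less than $j$, and put
$$S_j=X_0+\dots+X_{j-1},\qquad \ell_j=\lfloor S_j/\log2\rfloor,\qquad\delta_j=2^{\ell_j-n}.$$
If $1\le \ell_j\le n-i_0$, draw the $j$th triple from the law in Lemma 8 with $\delta=\delta_j$. Otherwise draw $(X_j,B_j)$ from the law of $(\xi_1,Y_1)$ and put $B_j^*=B_j$.

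Let $\epsilon_j$ be independent fair signs, independent of all the triples, and put
$$\tilde B_j=\tfrac12(B_j+B_j^*)+\tfrac12\epsilon_j(B_j-B_j^*).$$
Given the earlier triples and signs, $(X_j,\tilde B_j)$ always has the law of $(\xi_1,Y_1)$. These pairs are therefore i.i.d., and $V=\sum_je^{-S_j}\tilde B_j$ has the law of $V_0$.

Define
$$d_j=\tfrac12e^{-S_j}(B_j-B_j^*)\mathbf 1_{\{|B_j-B_j^*|\le A\delta_j\}},\qquad U_j=\frac{d_j^2}{100\rho^2}.$$
Only finitely many $d_j$ are nonzero, because $S_j\to\infty$. Since $2^{-n-1}<e^{-S_j}\delta_j\le2^{-n}$, we have $|d_j|\le\rho$. By Lemma 8,
$$m_j:=\mathbb E[U_j\mid\mathcal F_j]\ge c\gamma(\ell_j).$$

Condition on all the triples and on the signs $\epsilon_j$ for which $d_j=0$. Then $V$ is a constant plus $\sum_j\epsilon_jd_j$. So (5) and Lemma 6 give
$$D_\rho(V)\le C\,\mathbb Ee^{-\sum U_j}.$$
As $0\le U_j\le1$, we have $\mathbb E[e^{-U_j}\mid\mathcal F_j]\le e^{-m_j/2}$, and hence $\mathbb Ee^{-\sum U_j+\sum m_j/2}\le1$. By Cauchy–Schwarz, Lemma 9 for the walk $S_j/\log 2$, and (11),
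$$\mathbb Ee^{-\sum U_j}\le\mathbb Ee^{-\sum U_j/2}\le\big(\mathbb Ee^{-\sum m_j/2}\big)^{1/2}\le Ce^{-cJ(2^{-n})}.$$
The constants do not depend on $n$. Under (J) this bound is summable, and Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 3

**Lemma 10.** *Let $I_k$ be finite sets of positive integers, of sizes $N_k$, with $\sum_k N_k^{-1/2}<\infty$. There is a Lebesgue null set $E$, depending only on these sets, with the following property. Let $X$ be symmetric, put $\varphi(z)=\mathbb Ee^{2\pi izX}$, and suppose that as $k\to\infty$:*

- *$\varphi(u)\ge N_k^{-1/8}$ for all $u\in I_k$;*
- *$\varphi(u-v)\le(1+o(1))\varphi(u)\varphi(v)$, uniformly over all but $o(N_k^{7/4})$ pairs $(u,v)\in I_k^2$.*

*Then $X\in E$ a.s.*

*Proof.* Put $P_k(x)=\sum_{u\in I_k}e^{2\pi iux}$ and $E=\limsup_k\{|P_k|>N_k^{3/4}\}$. Since $\int_0^1|P_k|^2=N_k$, the Borel–Cantelli lemma shows that $E$ is null. On the other hand, $\mathbb EP_k(X)\ge N_k^{7/8}$ and
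$$\mathbb E|P_k(X)|^2=\sum_{u,v\in I_k}\varphi(u-v)\le(1+o(1))(\mathbb EP_k(X))^2 .$$
By Chebyshev's inequality, $\mathbb P(|P_k(X)|>N_k^{3/4})\to1$. ∎

Let $\eta$ be dyadic. Put $\psi(z)=\int(1-\cos2\pi zx)\,\nu_\eta(dx)$ and $a_n=\psi(2^n)$ for $n\in\mathbb Z$. We claim that
$$a_n\le2\pi^2K_\eta(2^{-n}),\qquad\psi(2^n-2^m)\ge(1-5\cdot2^{m-n})(a_n+a_m)\quad(m<n).\tag{12}$$
For a jump size $x$, the number $y=2^nx$ is either an integer or satisfies $|y|\le\frac12$. In the second case $8y^2\le1-\cos2\pi y\le2\pi^2y^2$. This gives the first inequality. For the second, write
$$a_n+a_m-\psi(2^n-2^m)=\int\operatorname{Re}\big[(1-e^{2\pi i2^nx})(1-e^{-2\pi i2^mx})\big]\,\nu_\eta(dx).$$
The integrand vanishes if $y$ is an integer. Otherwise it is at most $4\pi^22^{m-n}y^2\le5\cdot2^{m-n}(1-\cos2\pi y)$.

### Part 1

If $K_\eta$ satisfies (T), it is unbounded, so $\nu_\eta$ is infinite and Theorem 1 applies.

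Suppose that (T) fails. By (12), $\sum_{n\ge1}e^{-\beta a_n}=\infty$ for some $\beta>0$. Then
$$\#\{n\ge1:a_n\le k\}\ge e^{\beta k/2}$$
for infinitely many integers $k$, since otherwise the series would converge. For each large such $k$, choose $N_k=\lceil e^{\beta k/4}\rceil$ of these indices $n$, at mutual distances at least $k$. Let $I_k$ consist of the corresponding powers $2^n$.

For $0<t\le\beta/32$ take $X=\eta_t$, so that $\varphi=e^{-t\psi}$. Then $\varphi(u)\ge N_k^{-1/8}$ on $I_k$. By (12), for distinct $u,v\in I_k$,
$$\varphi(u-v)\le\exp(10tk2^{-k})\varphi(u)\varphi(v).$$
Lemma 10 gives a single null set $E$ with $\mathbb P(\eta_t\in E)=1$ for every such $t$.

With positive probability, $\tau\le\beta/32$ and $\xi$ has no jump before $\tau$. On this event $V_q=\eta_\tau$, which lies in $E$ a.s. by independence. So $V_q$ is not absolutely continuous.

### Part 2

Put $g_i=\min(1,a_i)$ and $G_N=\sum_{i=-\infty}^Ng_i$. The sum converges because $a_i=O(4^i)$. By (1), (12) and the failure of (J), there is $C_0$ such that $G_N\le C_0\log N$ for infinitely many $N$. Fix $p\in(0,\frac12]$ with $2pC_0\le\frac18$.

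Let $\xi$ jump at rate $1$, with jumps distributed as $\Theta\log2$, where $\mathbb P(\Theta=j)=p(1-p)^{j-1}$ for $j\ge1$. This process has an exponential moment, and $V_0$ exists. The levels $j\log2$, $j\ge1$, are visited independently with probability $p$, each for an exponential time.

Let $X$ be the part of the integral $V_0$ after the first jump of $\xi$. Then
$$\varphi(z)=\mathbb Ee^{2\pi izX}=\exp\Big(-\sum_{j\ge1}h(\psi(2^{-j}z))\Big),\qquad h(s)=-\log\Big(1-\frac{ps}{1+s}\Big).$$
Here $h(0)=0$, $h(s)\le2p\min(1,s)$, and $h'(s)=p/[(1+s)(1+(1-p)s)]$. So $h$ is increasing and concave, with $-h''(s)\le2(1+s)^{-3}$. Therefore
$$h(s)+h(s')-h(s+s')=\int_0^s\!\!\int_0^{s'}-h''(y+y')\,dy'\,dy\le8\min(1,s)\min(1,s').\tag{13}$$

Take $I=\{2^n:1\le n\le N\}$, with $N$ running through a sufficiently sparse sequence of the values found above. On $I$ we have $\varphi\ge e^{-2pG_N}\ge N^{-1/8}$. Put $R_{nm}=\sum_{j\ge1}g_{n-j}g_{m-j}$. For $|n-m|\ge3$, concavity, (12) and (13) give
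$$\log\frac{\varphi(2^n-2^m)}{\varphi(2^n)\varphi(2^m)}\le20p\,2^{-|n-m|}G_N+8R_{nm}.$$
The right side tends to $0$ uniformly over pairs with $|n-m|>\sqrt N$ and $R_{nm}\le N^{-1/2}$. Since $\sum_{1\le n,m\le N}R_{nm}\le NG_N^2$, there are only $O(N^{3/2}\log^2N)$ other pairs.

By Lemma 10, $X$ is singular. Finally, $X$ has the law of $2^{-\Theta}V_0$ with independent factors. Hence $V_0$ is singular. ∎

## 6. Proof of Theorem 4

Call a nonzero, finitely supported measure $\nu$ on
$$\{a\log2+b\log3:a,b\in\mathbb Z\}\cap(0,\infty)$$
*balanced* if $\int(a-b)\,d\nu=0$. Sums of balanced measures are balanced.

Every interval $(0,\varepsilon]$ supports a balanced probability measure. Indeed, $a\log2+b\log3=b\log6+(a-b)\log2$, and $\log2/\log6$ is irrational. So the interval contains a point with $a>b$ and a point with $a<b$. A suitable mixture of the two point masses is balanced.

**Proposition 11.** *Let $\xi$ be compound Poisson with a balanced Lévy measure. Let $\eta$ be symmetric and compound Poisson, with finitely many jump sizes, all rational. Then $V_0$ is singular.*

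We first record an exponential integrability estimate.

**Lemma 12.** *Let $S$ be a finite nonempty subset of $\{2^a3^b:a,b\ge0\}$, and let $F(x)=\sum_{u\in S}\cos2\pi ux$. Then*
$$\int_0^1\exp\Big(\frac{|F(x)|}{4\sqrt{|S|}}\Big)dx\le C,$$
*where $C$ is absolute.*

*Proof.* For martingale differences $d_i$ and $p\ge2$ one has $\|\sum d_i\|_p^2\le(p-1)\sum\|d_i\|_p^2$ [Ri, Theorem 2.1].

On $\mathbb R/\mathbb Z$, conditioning on $mx \bmod 1$ preserves $\cos2\pi ux$ if $m\mid u$, and gives $0$ otherwise. Grouping the terms of $F$ by $a$ therefore gives reverse martingale differences for the $\sigma$-fields $\sigma(2^ax\bmod 1)$. Within each group, the terms are reverse martingale differences for $\sigma(3^bx\bmod 1)$.

Two applications of the inequality give $\|F\|_p\le(p-1)\sqrt{|S|}$ for $p\ge2$. Now expand the exponential and use $p^p/p!\le e^p$. ∎

*Proof of Proposition 11.* After scaling, we may assume that $\eta$ is integer valued. Write
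$$V=V_0=\sum_{k\ge0}B_k/Q_k,\qquad Q_k=2^{\alpha_k}3^{\beta_k},\quad Q_0=1.$$
Here $Q_k$ is the value of $e^\xi$ after $k$ jumps, and $B_k$ is the increment of $\eta$ during the following holding time.

The process $(\alpha_k,\beta_k)$ is a random walk with bounded steps. By balance, its mean step is $(m,m)$ for some $m>0$. Also $Q_{k+1}/Q_k\ge\lambda$ for some constant $\lambda>1$. Put $\chi=\mathbb E\log Q_1=m\log6$.

The $B_k$ are i.i.d. and independent of the walk. They are integer valued with finite variance, and so have finite entropy. Their characteristic function satisfies
$$\varphi_B(z):=\mathbb Ee^{2\pi izB_0}=\Big(1+\frac{\int(1-\cos2\pi zx)\,\nu_\eta(dx)}{\nu_\xi(\mathbb R)}\Big)^{-1}\ge e^{-C\operatorname{dist}(z,\mathbb Z)^2}.\tag{14}$$

The law $\mu$ of $V$ is either singular or absolutely continuous. To see this, apply the Markov kernel of $x\mapsto B_0+x/Q_1$ to the absolutely continuous part $\mu_{ac}$. The image is absolutely continuous, is dominated by $\mu$, and has the same mass as $\mu_{ac}$. It therefore equals $\mu_{ac}$. Iterating and passing to the weak limit gives $\mu_{ac}=\mu_{ac}(\mathbb R)\mu$.

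It thus suffices to derive a contradiction from the assumption that $V$ is absolutely continuous.

**Step 1: many Fourier coefficients are large in total.** Let
$$S_n=\{2^a3^b:0\le a,b\le C_1n,\ |a-b|\le C_1\sqrt n\},\qquad F_n(x)=\sum_{u\in S_n}\cos2\pi ux.$$
By Chebyshev's inequality, we can fix $C_1$ so that $\mathbb P(Q_k\in S_n)\ge\frac34$ whenever $n$ is large and $n\le k\le2n$. Note that $|S_n|\le Cn^{3/2}$.

Let $N_k=\#\{j<k:\alpha_j>\alpha_k\text{ or }\beta_j>\beta_k\}$. Since $m>0$, Hoeffding's inequality gives $\sup_k\mathbb EN_k<\infty$. Fix $C_2$ with $\mathbb P(N_k\le C_2)\ge\frac34$ for all $k$.

For $j\le k$ the ratio $Q_k/Q_j$ is an integer, with $N_k$ exceptions. For $j>k$ it is at most $\lambda^{k-j}$. So (14) gives $\prod_{j\ge0}\varphi_B(Q_k/Q_j)\ge c$ on $\{N_k\le C_2\}$. As $\varphi_B>0$ and the $Q_k$ are distinct,
$$\mathbb EF_n(V)=\mathbb E\sum_{u\in S_n}\prod_{j\ge0}\varphi_B(u/Q_j)\ge c\sum_{k=n}^{2n}\mathbb P(Q_k\in S_n,\ N_k\le C_2)\ge cn.\tag{15}$$

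**Step 2: absolute continuity forces large entropy.** Let $W_k=\sum_{j<k}B_j/Q_j$, and let $H$ denote Shannon entropy. We claim that
$$H(Q_k,W_k)\ge k\chi\qquad\text{for every }k\ge1.\tag{16}$$
Suppose instead that $H(Q_k,W_k)=k\chi-3\varepsilon$ for some $k$ and some $\varepsilon>0$.

The variable $W_{kl}$ is a function of $l$ independent copies of $(Q_k,W_k)$. Apply the law of large numbers to their log-probabilities. It shows that, with probability tending to $1$ as $l\to\infty$, $W_{kl}$ lies in a deterministic set of at most $e^{l(k\chi-2\varepsilon)}$ points.

Moreover, $Q_{kl}(V-W_{kl})$ has the law of $V$. So $|V-W_{kl}|\le e^{-l(k\chi-\varepsilon)}$ with probability tending to $1$. Thus $V$ lies, with probability tending to $1$, in a set of Lebesgue measure at most $2e^{-l\varepsilon}$. This contradicts absolute continuity and proves (16).

**Step 3: an approximation with small entropy deficit.** Put
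$$L_k=2^{\max_{j\le k}\alpha_j}\,3^{\max_{j\le k}\beta_j}.$$
Then $W_k\in L_k^{-1}\mathbb Z$ and $L_k\ge Q_k\ge\lambda^k$. By time reversal and Hoeffding's inequality,
$$\mathbb E\big(\max_{j\le k}\alpha_j-\alpha_k\big)=\mathbb E\max_{j\le k}(-\alpha_j)\le\sum_{j\ge1}\mathbb E\alpha_j^-<\infty,$$
and likewise for $\beta$. Hence $\mathbb E\log L_k\le k\chi+C$.

The pair $(Q_k,L_k)$ takes at most $Ck^4$ values. So for $k\ge2$, (16) gives
$$H(W_k\mid L_k)\ge H(Q_k,W_k)-H(Q_k,L_k)\ge k\chi-C\log k.$$
Let $U$ be independent and uniform on $[0,1]$, and put $\tilde V_k=W_k+U/L_k$. Its conditional differential entropy satisfies
$$\mathsf h(\tilde V_k\mid L_k)=H(W_k\mid L_k)-\mathbb E\log L_k\ge-C\log k.\tag{17}$$
Also $\mathbb E|\tilde V_k|\le C$ and $\mathbb E|V-\tilde V_k|\le C\lambda^{-k}$.

**Step 4: the contradiction.** For a variable $Z$ with a density, Jensen's inequality gives $\mathbb EG(Z)+\mathsf h(Z)\le\log\int e^{G(x)}dx$. Apply this to $\tilde V_k$, conditionally on $L_k$, with
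$$G(x)=\frac{F_n(x)}{4\sqrt{|S_n|}}-|x|.$$
By Lemma 12 and periodicity, $\int e^G\le C$. Together with (17), this yields
$$\mathbb EF_n(\tilde V_k)\le Cn^{3/4}\log k .$$
Take $k=n^2$. Since $\|F_n'\|_\infty\le e^{Cn}$, replacing $\tilde V_k$ by $V$ changes the left side by $o(1)$. Therefore $\mathbb EF_n(V)\le Cn^{3/4}\log n$, which contradicts (15) for large $n$. ∎

*Proof of Theorem 4.* Start with independent compound Poisson processes $\xi^0,\eta^0$ with Lévy measures $\delta_{\log6}$ and $\delta_1+\delta_{-1}$. Put $\varepsilon_0=1$.

At stage $j\ge1$, given a rational $\varepsilon_j>0$, we add independent compound Poisson processes as follows.

- To $\xi^{j-1}$ we add one whose Lévy measure is a balanced probability measure on $(0,\varepsilon_j]$.
- To $\eta^{j-1}$ we add one with Lévy measure $\delta_{\varepsilon_j}+\delta_{-\varepsilon_j}$.

Call the results $\xi^j,\eta^j$. Let $Y^j_t$, $t\in[0,\infty]$, be the corresponding integral.

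It remains to choose $\varepsilon_{j+1}$. By Proposition 11, $Y^j_\infty$ is singular. On $[0,j]$ the path $Y^j$ takes finitely many values, all rational. So there is a compact Lebesgue null set $E_j$ with
$$\mathbb P\big(Y^j_t\in E_j\text{ for all }t\in[0,j]\cup\{\infty\}\big)\ge1-2^{-j}.$$
Choose $r_j>0$ so that the $r_j$-neighbourhood $O_j$ of $E_j$ has measure at most $2^{-j}$. Then choose a rational $\varepsilon_{j+1}$ with $0<\varepsilon_{j+1}\le\min(\varepsilon_j/2,\,2^{-j}r_j)$.

Since $\sum\varepsilon_j<\infty$, the processes converge to a driftless subordinator $\xi$ and an independent symmetric finite-variation Lévy process $\eta$. Both have bounded jumps and infinite Lévy measure. The process $\eta$ is a square-integrable martingale, and $\xi\ge\xi^j\ge\xi^0$. So $Y$ is an $L^2$-bounded martingale, and $V_0=Y_\infty$ exists. Moreover,
$$\operatorname{Var}\eta_1\le3,\qquad\operatorname{Var}(\eta_1-\eta^j_1)\le3\varepsilon_{j+1}^2,\qquad\mathbb E(\xi_t-\xi^j_t)^2\le4(t+t^2)\varepsilon_{j+1}^2 .$$

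Write
$$Y-Y^j=\int(e^{-\xi_-}-e^{-\xi^j_-})\,d\eta+\int e^{-\xi^j_-}\,d(\eta-\eta^j).$$
We have $|e^{-\xi}-e^{-\xi^j}|\le e^{-\xi^0}(\xi-\xi^j)$, and the two factors on the right are independent. Doob's inequality and the Itô isometry give
$$\mathbb E\sup_{t\le\infty}|Y_t-Y^j_t|^2\le C\varepsilon_{j+1}^2\int_0^\infty(1+t+t^2)\,\mathbb Ee^{-2\xi^0_t}\,dt\le C4^{-j}r_j^2,$$
with $C$ independent of $j$.

By the Borel–Cantelli lemma, almost surely every $Y_t$, $t\in[0,\infty]$, lies in the Lebesgue null set $\liminf_jO_j$. Hence $V_q$ is singular for every $q\ge0$.

These laws have no atoms. For $q>0$ this holds whenever $\eta$ is neither zero nor compound Poisson [BLRR, Proposition 5.5]. For $q=0$ it holds whenever $\eta$ is nonzero and the two processes are not both deterministic [BLM, Theorem 2.2].

For the last assertion of the theorem, make the additions to only one of the two processes. The proof is unchanged. ∎
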